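# A MINIMAL GEOMETRIC MODEL OF ARBITRARY SPIN MASSIVE PARTICLE IN ANY DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract**

The massive spinning particle of Kuzenko, Lyakhovich and Segal, with configuration space $\mathbb R^{3,1}\times S^2$, is extended to every space-time dimension $D\ge4$. The sphere is replaced by a compact manifold of projective pure spinors, of dimension $D(D-2)/4$ for even $D$ and $(D^2-5)/4$ for odd $D$. All constraints are Abelian and of first class, and for even $D$ they are exactly the Poincaré Casimir functions. Dirac quantization gives any prescribed massive irreducible representation, of integer or half-integer spin and any symmetry type, with multiplicity one. We prove that no smaller internal space can carry a generic spin, even if Wess–Zumino terms are allowed. For even $D$ the minimal space is unique up to coverings and chirality.

## 1 Introduction

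The physical phase space of a free elementary particle is a coadjoint orbit of the Poincaré group [1]. The orbit does not determine a configuration space, and one can ask how few variables must be added to the space-time coordinates to describe spin.

Kuzenko, Lyakhovich and Segal [2] showed that in four dimensions a two-sphere suffices. Their model has two Abelian first-class constraints, which fix the two Casimir functions, and its quantization gives the massive field of spin $s$. Its higher-dimensional version, with a celestial sphere as the internal space, does not describe arbitrary spin for $D>4$. A Wess–Zumino term was added to the four-dimensional model in Ref. [3], and the case $D=3$ was treated in Ref. [4].

Lyakhovich, Sharapov and Shekhter [5] formulated the corresponding problem for every even $D$. One has to find a compact homogeneous space of the Lorentz group, of dimension $D(D-2)/4$, for which the Casimir constraints alone single out an irreducible particle. They solved it for $D=6$, where the space is $\mathbb CP^3$. Their later models for arbitrary $D$ [6] use a larger space of isotropic flags and have second-class constraints. Covariant actions for all types of particles have since been obtained by reduction of large auxiliary phase spaces [7], and the space-time geometry of the trajectories was described in Ref. [8]. To our knowledge, the problem of Ref. [5] has remained open for $D\ge8$, and the least possible internal space has not been determined for odd $D\ge5$.

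Here both questions are settled. We construct a model whose internal space has dimension

$$
d(D)=\begin{cases}D(D-2)/4,& D\text{ even},\\ (D^2-5)/4,& D\text{ odd},\end{cases}\tag{1}
$$

and prove that this number cannot be lowered. The table compares it with the real dimension of the flag space in the first paper of Ref. [6].

| $D$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|
| Ref. [6] | 4 | 8 | 12 | 18 | 24 | 32 | 40 | 50 |
| $d(D)$ | 2 | 5 | 6 | 11 | 12 | 19 | 20 | 29 |

Several ingredients are known. Projective pure spinors serve as twistors for massless fields in higher dimensions [9]. The functions on $SO(2n+1)/U(n)$ contain each irreducible representation of $SO(2n+1)$ once [10, 11]; the invariant differential operators on this space are studied in Ref. [12]. The symplectic meaning of multiplicity one, and the Gelfand–Tsetlin functions that we use for odd $D$, are explained in Ref. [13]. The contribution of this paper is the relativistic model built from these ingredients, together with the proof of its minimality and uniqueness.

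Section 2 introduces the configuration space and the action. Section 3 finds the physical phase space and solves the equations of motion, and section 4 quantizes the model. Minimality is proved in section 5. The appendices contain a normal form for the spin tensor, a lemma on large subalgebras of the rotation algebra, and the harmonic analysis.

Throughout, $V=\mathbb R^{D-1,1}$ has signature $(-+\dots+)$, $D\ge4$, $G=Spin(D-1,1)$ is connected, and $\hbar=c=1$. We put

$$
n=\Big[\frac{D-1}2\Big],\qquad \nu=\Big[\frac D2\Big]-1 .
$$

Thus $\nu=n$ for $D=2n+2$, and $\nu=n-1$ for $D=2n+1$. Bivectors, two-forms and antisymmetric operators are identified by the metric. The $k$-th elementary symmetric polynomial of $s_1^2,s_2^2,\dots$ is denoted by $\sigma_k(s^2)$.

## 2 Model of relativistic particle on $\mathbb R^{D-1,1}\times Z$

A spinor $\psi$ is pure if the complex vectors $w$ with $(\gamma\cdot w)\psi=0$ form a maximal isotropic subspace $N$. This subspace determines $\psi$ up to a factor. Let $Z$ be the space of pure spinors, taken up to a factor, for which $N$ contains a real null vector $\xi$. For even $D$ we fix the chirality. The condition on $N$ is then automatic, since $N\cap\bar N=0$ would give $V$ an orthogonal complex structure, which the signature forbids. For $D=4$ and $6$ one obtains $S^2$ and $\mathbb CP^3$.

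A point $z\in Z$ thus consists of a null direction $\xi$ and a maximal isotropic subspace of the complexified Euclidean space $\xi^\perp/\xi$. Given a future-directed vector $p$ with $p^2=-m^2$, write

$$
E=p^\perp,\qquad \xi=p/m+e,\qquad E'=E\cap e^\perp ,\tag{2}
$$

where $e\in E$ is a unit vector. Then $E'\cong\xi^\perp/\xi$. The isotropic subspace amounts to an orthogonal complex structure $I$ on $E'$ for even $D$, and on a hyperplane of $E'$ for odd $D$. Hence the little group of $p$ acts transitively on $Z$, and

$$
Z\cong SO(D-1)/U(\nu),\qquad \dim Z=\tfrac12(D-1)(D-2)-\nu^2=d(D).\tag{3}
$$

The stabilizer of $z$ in the Lorentz algebra is

$$
\mathfrak h_z=u(\nu)+\xi\wedge V .\tag{4}
$$

The configuration space is $V\times Z$, with translations acting trivially on $Z$. Let $p$ and $\pi$ be the momenta conjugate to $x$ and $z$. The Poincaré generators are

$$
P_a=p_a,\qquad J_{ab}=x_ap_b-x_bp_a+M_{ab},\tag{5}
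$$

where $M_{ab}$ is the value of $\pi$ on the corresponding Lorentz vector field on $Z$. The form $M$ annihilates $\mathfrak h_z$, so that

$$
M_{ab}\xi^b=0.\tag{6}
$$

The spin tensor $S$ is the restriction of $J$, or equivalently of $M$, to $E$. By (3), the map $\pi\mapsto S$ is a linear isomorphism of $T_z^*Z$ onto the orthogonal complement of $u(\nu)$ in $so(E)$.

The spin $s=(s_1,\dots,s_n)$ lists the rotation rates of $S$ in $n$ orthogonal planes, with $s_1\ge\dots\ge s_{n-1}\ge|s_n|$. For even $D$ we take $s_n\ge0$. For odd $D$ the sign of $s_n$ is that of the Pfaffian of $S$. The Pauli–Lubanski forms $W_k=p\wedge J^k/k!$ obey $W_k\cdot W_k=p^2\sigma_k(s^2)$, as one sees in the rest frame.

We now regard $m>0$ and $s$ as parameters. For $D=2n+2$ we assume

$$
s_1>s_2>\dots>s_n>0\tag{7}
$$

and impose, in the region $p^0>0$, the constraints

$$
T_0=p^2+m^2,\qquad T_k=-W_k\cdot W_k-m^2\sigma_k(s^2),\quad k=1,\dots,n.\tag{8}
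$$

For $D=2n+1$ we replace the last of them by $T_n=*W_n-m\,s_1\cdots s_n$. We also choose numbers $\mu_j$ with

$$
s_1>\mu_1>s_2>\dots>s_{n-1}>\mu_{n-1}>|s_n|\tag{9}
$$

and add constraints fixing the Casimir functions of the internal Lorentz algebra,

$$
U_k=\frac{M^k}{k!}\cdot\frac{M^k}{k!}-\sigma_k(\mu^2),\qquad k=1,\dots,n-1 .\tag{10}
$$

Powers of $J$ and $M$ in (8) and (10) are exterior powers. The strict inequalities exclude no quantum representation, as section 4 will show.

The first-order action is

$$
\mathcal S=\int d\tau\,\Big(p\cdot\dot x+\pi\dot z-\sum_k\lambda_kT_k-\sum_k\lambda'_kU_k\Big),\tag{11}
$$

the last sum being absent for even $D$. Let $\Sigma$ be the constraint surface and $\Sigma_z$ the set of admissible momenta at $(x,z)$; it does not depend on $x$. The Lagrangian on the configuration space is

$$
\mathcal L(z,\dot x,\dot z)=\max_{(p,\pi)\in\Sigma_z}\big(p\cdot\dot x+\pi\dot z\big).\tag{12}
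$$

It is Poincaré invariant and homogeneous of degree one in the velocities. In section 3 we show that it is smooth on an open set of velocities whose momenta fill $\Sigma$.

For $D=4$ the maximum is elementary. In the notation of Ref. [2] the spin constraint reads $|p\cdot\xi|\,|p_z|=\Delta$, where now $\Delta=ms$. Maximizing over the phase of $p_z$ gives $p\cdot\dot x+2\Delta|\dot z|/|p\cdot\xi|$. Maximizing over $p$ then gives

$$
\mathcal L=-m\sqrt{-\dot x^2\Big(1-\frac{4\Delta}{m^2}\frac{|\dot z|}{|\dot x\cdot\xi|}\Big)},
$$

which is the Lagrangian of Ref. [2].

## 3 Hamilton formulation

The classical content of the model is as follows.

**I.** *The constraints (8), (10) are independent on $\Sigma$ and commute strongly. There are $D/2$ of them for even $D$ and $D-1$ for odd $D$. The map $(P,J)$ identifies the space of gauge orbits with the coadjoint orbit $\mathcal O_{m,s}$. Every physical observable is therefore a function of the Poincaré generators modulo constraints.*

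The $T_k$ are Poincaré-invariant functions of the generators, so they commute with every Poincaré-invariant function. The $U_k$ are Poincaré invariant, and they commute with each other because they are Casimir functions of the $M_{ab}$. This proves commutativity.

The equations $T_k=0$ say precisely that $(P,J)\in\mathcal O_{m,s}$. Fix such a pair and place the origin on the centre-of-mass line, so that $J=S$. A point of the phase space with these charges must have $S$ orthogonal to the algebra $u(\nu)$ of $z$. Conversely, any such $z$ determines $\pi$ and $M$. The equation $J=S$ then determines $x$ up to a multiple of $p$. Contracting it with $\xi$ and using (6), we get

$$
x=t\,p-\frac1m\,Se,\qquad t\in\mathbb R.\tag{13}
$$

The $T_k$ depend on the mass and the $n$ spins with non-zero Jacobian. Their flows therefore generate the translations along $p$ and the torus $\mathbb T^n\subset SO(E)$ of rotations commuting with $S$.

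Let $D$ be even. By Lemma A of appendix A, the group $SO(E)$ acts simply transitively on the pairs $(z,S)$ with spin $s$. For fixed $S$, the admissible $z$ thus form one free orbit of $\mathbb T^n$. So the Hamiltonian vector fields of the constraints are independent, and each fibre of $\Sigma\to\mathcal O_{m,s}$ is a single gauge orbit $\mathbb R\times\mathbb T^n$.

Let $D$ be odd, and let $S'$ be the restriction of the form $S$ to $E'$. By (6), the operator $M$ kills $\xi$ and maps $V$ into $\xi^\perp$. It induces $S'$ on $\xi^\perp/\xi$, so $\det(t+M)=t^2\det(t+S')$. The coefficients of the left side are the squares appearing in (10). Hence $U_k=0$ means that $S'$ has spin $\mu$.

Let $e_{(j)}$ be the projection of $e$ on the $j$-th plane of $S$. Cramer's rule gives

$$
\sum_j\frac{t\,|e_{(j)}|^2}{t^2-s_j^2}=\big(e,(t-iS)^{-1}e\big)=\frac{\det(t-iS')}{\det(t-iS)} .
$$

The constraints $U_k=0$ are therefore equivalent to

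$$
|e_{(j)}|^2=\frac{\prod_k(s_j^2-\mu_k^2)}{\prod_{k\ne j}(s_j^2-s_k^2)} .\tag{14}
$$

These numbers add up to one, and they are positive by (9). So the admissible $e$ form one free orbit of $\mathbb T^n$.

For given $e$, the remaining condition is that $S'$ be orthogonal to $u(n-1)$. By Lemma A applied to $E'$, the admissible complex structures form one free orbit of the torus $\mathbb T^{n-1}$ commuting with $S'$. The flows of the $U_k$ leave $x$ and $p$ fixed and act on $T^*Z$ by Lorentz transformations. Their generators span the odd matrix powers of $M$ up to order $2n-3$. These transformations fix $\xi$, and on $\xi^\perp/\xi$ they generate exactly $\mathbb T^{n-1}$, because the $\mu_j^2$ are distinct and non-zero. Again the constraints are independent, and each fibre is a single gauge orbit.

In both cases $(P,J)$ is an equivariant momentum map, so the reduced symplectic form is the standard one on $\mathcal O_{m,s}$. This proves I.

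The same description solves the equations of motion for arbitrary multipliers. One applies the commuting flows just found to the initial point, with parameters $\int\lambda_k\,d\tau$ and $\int\lambda'_k\,d\tau$. By (13), the particle performs Zitterbewegung on a toroidal cylinder around its centre-of-mass line, as in Ref. [8]. For even $D$, appendix A shows that only the planes of $s_1,s_3,\dots$ take part in this motion. The distance from the axis is

$$
\frac1m\sqrt{s_1^2-s_2^2+s_3^2-\dots}\ .\tag{15}
$$

For $n=1$ and $n=2$ this agrees with Refs. [2, 5].

It remains to justify (12). The stabilizer of $z$ is transitive on the mass shell, so $\Sigma_z$ is a bundle over the mass shell with compact fibre. Choose $(p_*,\pi_*)\in\Sigma_z$ and work in the rest frame of $p_*$. Take as velocity the gradient of $T_0+\epsilon T_1$ with respect to the momenta at this point. The function to be maximized is

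$$
f_\epsilon=-2mp^0+\epsilon\,g(p,\pi),
$$

with $g$ linear. The point $(p_*,\pi_*)$ is critical for every $\epsilon$.

The components of a bivector grow at most linearly in $p^0$ under boosts, so $|g|\le{\rm const}\cdot p^0$ on $\Sigma_z$. For small $\epsilon>0$ the maximum therefore exists and has $p$ close to $p_*$. Maximizing first over $p$, we are left with the function

$$
-2m^2+\epsilon\,g(p_*,\pi)+O(\epsilon^2)
$$

on the compact fibre, with the error estimate holding for derivatives as well. The fibre lies on the sphere $T_1=0$ in $\pi$-space, on which $g(p_*,\pi)$ is a constant minus the squared distance from $\pi_*$. Hence, for small $\epsilon$, the point $(p_*,\pi_*)$ is the unique maximum of $f_\epsilon$ and is non-degenerate.

A unique non-degenerate maximum persists for nearby velocities. There $\mathcal L$ is smooth, and its canonical momenta are given by the maximizing point. Thus (12) results from (11) by eliminating the momenta and multipliers, and every point of $\Sigma$ is reached.

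## 4 Quantization of the model

The wave functions are functions $\Phi(p,\psi)$ on the positive mass shell and the cone of spinors over $Z$. They are not assumed holomorphic, and they satisfy

$$
\Phi(p,c\psi)=c^q\,\Phi(p,\psi),\qquad c\in\mathbb C\setminus\{0\}.\tag{16}
$$

We take $q=0$ for integer and $q=1$ for half-integer spins. Let $d\Omega_p$ be the normalized measure on $Z$ invariant under the little group of $p$. The inner product

$$
\langle\Phi_1|\Phi_2\rangle=\int\frac{d^{D-1}p}{p^0}\int_Z d\Omega_p\,\frac{\overline{\Phi_1}\,\Phi_2}{|\bar\psi(\gamma\cdot p)\psi|^{q}}\tag{17}
$$

is Poincaré invariant, and it is positive because $|\bar\psi(\gamma\cdot p)\psi|=m\psi^\dagger\psi$ at rest. The resulting unitary representation is induced, in Wigner's sense, from the action of $Spin(D-1)$ on the wave functions at fixed $p$.

We order the constraints by the Harish-Chandra isomorphism [14]. To each Weyl-invariant polynomial $f$ it assigns a Casimir operator with leading symbol $f$ and with eigenvalue $f(l+\rho)$ on the representation of highest weight $l$. For $so(N)$ one has $\rho_j=N/2-j$. Applied to the little algebra of $p$, this defines $\widehat T_1,\dots,\widehat T_n$ on the mass shell. Applied to the operators $\widehat M_{ab}$, it defines the $\widehat U_k$, with lower-order terms specified in appendix C.

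**II.** *The equations $\widehat T_k\Phi=0$, $\widehat U_k\Phi=0$ have non-zero solutions if and only if*

$$
s_j=l_j+\frac{D-1}2-j,\qquad \mu_j=l'_j+\frac{D-2}2-j,\qquad l_j,\,l'_j\in\mathbb Z+\frac q2 ,\tag{18}
$$

*the conditions on $\mu$ being absent for even $D$. The solutions then form exactly one copy of the irreducible representation of mass $m$ and highest weight $l$. Every massive positive-energy representation occurs in this way.*

For even $D$, appendix C shows that the wave functions at fixed $p$ contain each representation $V_l$ with $l_j\in\mathbb Z+q/2$ once, and no others. The eigenvalues $\sigma_k((l+\rho)^2)$ determine $l$, so the constraints select one summand. Given (18), the inequalities (7) are equivalent to $l_1\ge\dots\ge l_n\ge0$.

For odd $D$, appendix C shows that the $\widehat U_k$ select one weight $l'$ of $Spin(D-2)$. The corresponding subspace contains $V_l$ once if

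$$
l_1\ge l'_1\ge l_2\ge\dots\ge l'_{n-1}\ge|l_n|,\tag{19}
$$

and does not contain it otherwise. The $\widehat T_k$ determine $l$, including the sign of $l_n$. Given (18), the inequalities (19) are equivalent to (9). The choice $l'_j=|l_{j+1}|$ is available for every $l$. This proves II.

For $D=4$ the spin Casimir is $(l+\frac12)^2=l(l+1)+\frac14$. It differs from that of Ref. [2] only by the ordering constant.

For even $D$ the physical states are easily written through ordinary fields. Let $\omega$ be the Kähler form of $I$ on $E'$, and introduce the $p$-transversal forms

$$
\Theta_{2j}=\omega^j,\qquad \Theta_{2j+1}=e\wedge\omega^j .
$$

Let $h_1,\dots,h_c\le n$ be the column heights of the Young diagram with rows $l_j-q/2$. Then

$$
\Phi=F^{A_1\dots A_c}(p)\,(\Theta_{h_1})_{A_1}\cdots(\Theta_{h_c})_{A_c}\tag{20}
$$

for $q=0$, where $A_i$ is a group of $h_i$ antisymmetric indices. For $q=1$ the field $F$ has an additional Weyl index, contracted with $\psi$. The field $F$ has the symmetry of the diagram, is transversal and traceless, and for $q=1$ is also $\gamma$-traceless. Together with $p^2+m^2=0$, these are the wave equations of the massive field of spin $l$.

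The map $F\mapsto\Phi$ is equivariant, and it is not zero. Indeed, the highest-weight $F$ is a product of highest-weight vectors of the factors. Each factor is an irreducible representation, so it contributes a non-zero real-analytic function, and the product of such functions is non-zero. By II, the map is an isomorphism onto the physical states.

## 5 Minimality of the configuration space

Let $Y$ be any connected manifold with an action of $G$. Consider a Lagrangian on $V\times Y$, depending on positions and velocities, which Poincaré transformations change at most by the total derivative of a function of the positions. This includes Wess–Zumino terms. Call a spin *generic* if $s_1>\dots>s_{n-1}>|s_n|>0$.

**III.** *If the Noether charges of even one state have a time-like momentum and a generic spin, then $\dim Y\ge d(D)$. If $D$ is even and equality holds, then $Y$ is equivariantly covered by the space $Z$ of one of the two chiralities.*

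For a generator $X$, write $\delta_X\mathcal L=df_X/d\tau$. The charge is the value of the canonical momentum on $X$, minus $f_X$. The Poincaré algebra has no non-trivial central extensions, so the constants in $f_X$ are fixed by requiring

$$
f_{[X,X']}=Xf_{X'}-X'f_X .
$$

Translate the given state to $x=0$, and let $\mathfrak h$ be the Lorentz stabilizer of its position in $Y$. The vector fields of $\mathfrak h$ vanish at this point. Hence $J$ annihilates $[\mathfrak h,\mathfrak h]$.

Put $\mathfrak c=\mathfrak h\cap so(E)$. Then $S$ annihilates $[\mathfrak c,\mathfrak c]$. Since the orbit of $p$ lies in the mass shell,

$$
\dim\mathfrak h\ge\dim G-\dim Y,\qquad \dim\mathfrak c\ge\dim\mathfrak h-(D-1).\tag{21}
$$

We need two obstructions to a generic spin and one structural fact.

*(i) Rank.* A two-form on an $N$-dimensional space that vanishes on a subspace $W$ has rank at most $2(N-\dim W)$. A generic spin requires rank $2n$ for $S$, and at least that for $J$. Hence $\mathfrak c$ contains no $so(W)$ with $\dim W\ge D-n$, and $\mathfrak h$ contains no $so(W)$ with $W$ non-degenerate and $\dim W>D-n$. We have used that $D-n\ge3$, so these algebras equal their commutators.

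*(ii) Stabilizer.* A generic $S$ has an Abelian centralizer in $so(E)$. This excludes three exceptional situations.

- Suppose $\mathfrak c=g_2$ acts on $\mathbb R^7\subset E$, with $\dim E\le8$. Then $S$ consists of at most two vectors in $\mathbb R^7$, and these are fixed by an $SU(2)\subset G_2$.
- Suppose $\mathfrak c=spin(7)$ acts on $\mathbb R^8\subset E$, with $\dim E\le10$. Then $S$ consists of singlets, a vector in $\mathbb R^7$ and at most two spinors in $\mathbb R^8$. The spinors are fixed by an $SU(3)$, in which an $SU(2)$ fixes the vector as well.
- Suppose $\mathfrak h=spin(7)$ acts on $V=\mathbb R\oplus\mathbb R^8$. The same count applies to the pair $(p,J)$, and gives an $SU(2)$ fixing $p$ and $S$.

*(iii) Structure of $\mathfrak h$.* Either $\mathfrak h$ preserves a null line, or

$$
V=V_1\oplus V_2,\qquad \mathfrak h=so(V_1)\oplus\mathfrak h_0,\qquad \mathfrak h_0\subset so(V_2),\tag{22}
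$$

with $V_2$ Euclidean. To see this, suppose there is no invariant null line. Then every invariant subspace is non-degenerate, so $V$ has an irreducible summand $V_1$ containing time-like vectors, and $\dim V_1\neq2$. A connected group acting irreducibly on a Lorentzian space is the full connected Lorentz group [15]. For $\dim V_1\ge3$ its algebra is simple and non-compact, and so it splits off from the compact algebra acting on $V_2$.

Now let $D=2n+2$ and $\dim Y\le n(n+1)$. By (21), $\dim\mathfrak h\ge(n+1)^2$ and $\dim\mathfrak c\ge n^2$. Apply Lemma B of appendix B with $r=n$. Its cases (a) and (c) are excluded by (i) and (ii). Thus $\mathfrak c$ is $u(n)$ or $so(n)\oplus so(n+1)$, and $\dim\mathfrak c=n^2$. Both inequalities (21) must then be equalities, and $\dim Y=n(n+1)$. This proves the bound.

It also shows that the orbit of $p$ is open in the mass shell. In (22) this would force $V_2=0$ and $\mathfrak h=so(V)$, which is too large. So $\mathfrak h$ preserves a null line, spanned by $\xi=p/m+e$. Then $\mathfrak c$ fixes $e$, which leaves only $\mathfrak c=u(n)$.

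We have $\mathfrak h\subset so(E')+\xi\wedge V$. The complement of $u(n)$ in this algebra is

$$
\Lambda^2\mathbb C^n\oplus(\xi\wedge E')\oplus\mathbb R\,\xi\wedge p ,
$$

where the three summands have charges $2,1,0$ under the centre of $u(n)$. Hence $\mathfrak h$ is the sum of $u(n)$ and of its intersections with these summands. It does not meet the first, because $\mathfrak h\cap so(E')=u(n)$. By dimension it contains the other two, and so it is the algebra (4). The orbit of the state in $Y$ is therefore covered by $Z$. Being compact and open, this orbit is all of $Y$.

Finally let $D=2n+1$, and suppose $\dim Y<n^2+n-1$. Then $\dim\mathfrak h\ge n^2+2$.

If $\mathfrak h$ preserves a null line, then $\mathfrak c\subset so(E')=so(2n-1)$, and (21) gives $\dim\mathfrak c>(n-1)^2$. Lemma B with $r=n-1$ leaves the cases (a) and (c), which contradict (i) and (ii).

Otherwise $\mathfrak h$ has the form (22). Reversing the sign of the time-like square in $V_1$ gives a subalgebra of $so(2n+1)$ of the same dimension, greater than $n^2$. Apply Lemma B with $r=n$. In case (a) the subspace $W$ lies in $V_1$ or in $V_2$, since $so(W)$ preserves both. Then $\mathfrak h$ contains the orthogonal algebra of a non-degenerate subspace of dimension at least $n+2$, contrary to (i). In case (c), the form (22) allows only $n=4$, $\dim V_1=1$ and $\mathfrak h=spin(7)$, contrary to (ii). This completes the proof of III.

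## 6 Conclusion

Statements I–III show that the least dimension of an internal space for a massive particle of generic spin is exactly $d(D)$. It is attained by a model with only Abelian first-class constraints, whose quantization covers all massive representations. For even $D$ this solves the problem posed in Ref. [5], and shows that the pure spinor space is essentially the only solution.

For odd $D=2n+1\ge5$, the principle of Ref. [2], that the Poincaré Casimirs be the only constraints, cannot be maintained for generic spin. The orbit $\mathcal O_{m,s}$ has dimension $2n(n+1)$. A model with only the $n+1$ Casimir constraints would therefore have $\dim Y=n^2$, which is less than $d(D)=n^2+n-1$. The same count shows that the $n-1$ additional constraints (10) are the fewest possible in a purely first-class model.

Some limitations should be stated. Special spins, such as those of totally symmetric tensors, can be realized on smaller spaces. We do not claim uniqueness for odd $D$. The Lagrangian is given in general by the maximum (12), and we have no expression for it in radicals. Finally, only the free particle has been considered. The larger models of Ref. [6] admit minimal coupling to arbitrary backgrounds, whereas for Casimir-constrained models such a coupling is known to be obstructed already for $D=4$ and $6$ [3, 5].

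## Appendix A. Normal form of the spin tensor

**Lemma A.** *Let $E=\mathbb Re\oplus\mathbb C^r$ and $s_1>\dots>s_r>0$. The elements $S\in so(E)$ that are orthogonal to $u(r)$ and have eigenvalues $0,\pm is_1,\dots,\pm is_r$ form a single orbit of $U(r)$, with trivial stabilizer.*

Let $I$ be the complex structure, and let $A$ be the restriction of the form $S$ to $\mathbb C^r$. Orthogonality to $u(r)$ means $AI=-IA$. It follows that $IA^k$ is antisymmetric for every $k\ge0$. Hence, for any $y\in\mathbb C^r$, the real span $X(y)$ of the vectors $A^ky$ is orthogonal to $IX(y)$.

Put $v=Se$. The orthogonal complement of $X(v)\oplus IX(v)$ in $\mathbb C^r$ is invariant under $A$ and $I$, and $S=A$ on it. If it contained a vector $y\ne0$, then $X(y)$ and $IX(y)$ would be orthogonal $S$-invariant subspaces with the same eigenvalues. This is impossible, since the spectrum of $S$ is simple. Thus $\mathbb C^r=X(v)\oplus IX(v)$.

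Orthonormalizing $v,Av,A^2v,\dots$ gives a unitary basis $e_1,\dots,e_r$ of $\mathbb C^r$. With $e_0=e$ we have

$$
Se_j=b_{j+1}e_{j+1}-b_je_{j-1},\qquad S(Ie_j)=-IAe_j\quad(j\ge1),\qquad Se_0=b_1e_1,\tag{A.1}
$$

where $b_1,\dots,b_r>0$ and $b_{r+1}=0$. The basis is determined by $S$, so the stabilizer is trivial and the numbers $b_j$ label the orbit. Conversely, any positive $b_j$ define an $S$ orthogonal to $u(r)$.

Let $B$ be the symmetric tridiagonal matrix of size $r+1$ with zero diagonal and off-diagonal entries $b_j$. Let $B'$ be obtained by deleting its first row and column. By (A.1),

$$
\det(t-iS)=\mathcal P(t)\,\mathcal Q(t),\qquad \mathcal P=\det(t-B),\quad \mathcal Q=\det(t-B').\tag{A.2}
$$

We use the classical two-spectra theorem [16]. For a real symmetric tridiagonal matrix with positive off-diagonal entries, the roots of $\mathcal P$ and $\mathcal Q$ are simple and strictly interlace. Every strictly interlacing pair comes from exactly one such matrix.

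The ordered list $s_1,\dots,s_r,0,-s_r,\dots,-s_1$ must therefore be assigned alternately to $\mathcal P$ and $\mathcal Q$, starting with $\mathcal P$. This determines one matrix $B$. Both sets of roots are symmetric about zero, so reversing the signs of the diagonal entries of $B$ does not change them. By uniqueness the diagonal vanishes. The lemma follows.

By (A.1), $e$ lies in the invariant subspace belonging to the roots of $\mathcal P$, whose positive roots are $s_1,s_3,\dots$. Moreover,

$$
|Se|^2=b_1^2=\tfrac12({\rm tr}B^2-{\rm tr}B'^2)=s_1^2-s_2^2+s_3^2-\dots,
$$

which gives (15).

## Appendix B. Large subalgebras of $so(2r+1)$

Results of the following type are classical in the theory of transformation groups [17]. We prove the precise form needed above.

**Lemma B.** *Let $\mathfrak c\subset so(2r+1)$, $r\ge1$, be a subalgebra with $\dim\mathfrak c\ge r^2$. Then one of the following holds:*

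*(a) $\mathfrak c$ contains $so(W)$ for a subspace $W$ with $\dim W\ge r+2$;*

*(b) $\mathfrak c$ is $u(r)$ or $so(r)\oplus so(r+1)$, in the standard embedding, and $\dim\mathfrak c=r^2$;*

*(c) $r=3$ and $\mathfrak c=g_2$, or $r=4$ and $\mathfrak c=spin(7)$ acting on $\mathbb R^8$.*

The case $r=1$ is immediate, so let $r\ge2$. The algebra $\mathfrak c$ is the sum of its centre and of simple ideals, and has rank at most $r$. Hence some simple ideal $\mathfrak s$ satisfies

$$
\kappa\equiv\dim\mathfrak s/{\rm rank}\,\mathfrak s\ge r .
$$

Let $R$ be the sum of the non-trivial irreducible $\mathfrak s$-submodules of $\mathbb R^{2r+1}$, and let $\mathfrak z$ be the commutant of $\mathfrak s$ in $so(R)$. Then

$$
\dim R\le2r+1\le2\kappa+1,\qquad \mathfrak c\subset\mathfrak s\oplus\mathfrak z\oplus so(R^\perp).\tag{B.1}
$$

The number $\kappa$ is $k+1$ for $su(k)$, $2k+1$ for $so(2k+1)$ and $sp(k)$, and $2k-1$ for $so(2k)$. It is $7,13,13,19,31$ for $g_2,f_4,e_6,e_7,e_8$. The dimensions of the lowest real representations then give the following complete list of solutions of (B.1).

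1. $\mathfrak s=so(k)$, $R=\mathbb R^k$, including the triality images for $k=8$. Here $k\ge\kappa\ge r$. If $k\ge r+2$ we have (a). Otherwise $\mathfrak c\subset so(r)\oplus so(r+1)$, and we have (b).

2. $\mathfrak s=su(k)$, $R=\mathbb C^k$, $k\ge3$. For $r=k$ we get $\mathfrak c=u(r)$. For $r=k+1$ we get $\dim\mathfrak c\le k^2+3<r^2$.

3. $\mathfrak s=sp(k)$, $R=\mathbb H^k$. Here $r=2k$ or $2k+1$, and $\dim\mathfrak c$ is at most $k(2k+1)+3$ or $k(2k+1)+6$ respectively. This is less than $r^2$ for $k\ge2$. For $k=1$ we get $u(2)$ or $so(4)$ if $r=2$, and $so(4)\oplus so(3)$ if $r=3$.

4. $\mathfrak s=g_2$, $R=\mathbb R^7$. For $r=3$ we have (c). For $r=4,5,6,7$ the bounds on $\dim\mathfrak c$ are $15,20,29,42$, all less than $r^2$.

5. $\mathfrak s=spin(7)$, $R=\mathbb R^8$. For $r=4$ we have (c). For $r=5,6,7$ the bounds are $24,31,42$, all less than $r^2$.

6. $\mathfrak s=so(k)$ with $k$ odd, $R=\mathbb R^k\oplus\mathbb R^k$. Here $r=k$ and $\dim\mathfrak c\le k(k-1)/2+1<r^2$.

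7. The cases in the table, in each of which $\dim\mathfrak c<r^2$.

| $\mathfrak s$ | real dimensions of the summands of $R$ | $r$ | bound on $\dim\mathfrak c$ |
|---|---|---|---|
| $su(2)$ | $5$ | 2 | 3 |
| $su(2)$ | $5$, or $7$, or $3+4$ | 3 | 6 |
| $su(3)$ | $8$ | 4 | 8 |
| $so(5)$ | $10$ | 5 | 10 |
| $so(7)$ | $7+8$ | 7 | 21 |
| $sp(3)$ | $14$ | 7 | 21 |
| $g_2$ | $14$, or $7+7$ | 7 | 15 |
| $so(9)$ | $16$ | 8, 9 | 39 |
| $f_4$ | $26$ | 13 | 52 |

This proves the lemma.

## Appendix C. Relativistic harmonic analysis on $Z$

We use two standard facts [14]. First, an irreducible representation of $Spin(N)$ restricts to $Spin(N-1)$ without multiplicities, and contains exactly the interlacing highest weights of the same integrality type. Second, by the Cartan–Helgason theorem, a representation $l'$ of $SO(2r)$ has at most one independent $U(r)$-fixed vector. With a suitable orientation, it has one exactly when $l'_1=l'_2,\ l'_3=l'_4,\dots$, with $l'_r=0$ in addition if $r$ is odd.

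Consider first the projective pure spinors of $Spin(2r+1)$, that is $SO(2r+1)/U(r)$. Let $N_q(l)$ be the multiplicity of $V_l$ among the functions of homogeneity $q$ in the sense of (16). The central element $-1$ acts as $(-1)^q$, so only weights with $l_j\in\mathbb Z+q/2$ can occur. We claim that for all such dominant weights

$$
N_q(l)=1,\qquad q=0,1.\tag{C.1}
$$

For $q=0$, Frobenius reciprocity identifies $N_0(l)$ with the number of $U(r)$-fixed vectors in $V_l$. The interlacing conditions $l_1\ge l'_1\ge l_2\ge\dots\ge l_r\ge|l'_r|$ leave exactly one weight with a fixed vector, namely $l'_{2j-1}=l'_{2j}=l_{2j}$. This recovers the known result [10, 11].

For $q=1$, the components of $\psi$ span a spinor representation of homogeneity $1$. The components of $\psi^\dagger/(\psi^\dagger\psi)$ span one of homogeneity $-1$. Each contains a highest vector of weight $\delta=(\frac12,\dots,\frac12)$. These vectors are non-zero real-analytic functions on a connected manifold, so multiplication by either is injective and takes highest vectors to highest vectors. Thus

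$$
1=N_0(l-\delta)\le N_1(l)\le N_0(l+\delta)=1 .
$$

For even $D$, the case $r=n$ of (C.1) is the statement used in section 4.

For $D=2n+1$, the space $Z$ fibres over the sphere of null directions. The fibre over $\xi$ consists of the projective pure spinors of $Spin(2n-1)$ in the kernel of $\gamma\cdot\xi$. On this kernel the null rotations act trivially and the boost along $\xi$ acts by a scalar.

Apply (C.1) with $r=n-1$ to the fibre. The functions of homogeneity $q$ over $Z$ decompose into principal series representations of $G$, one for each weight $l'$ of $Spin(2n-1)$ with $l'_j\in\mathbb Z+q/2$. The boost parameter $a$ is real, is the same for all of them, and depends only on $D$ and $q$. The infinitesimal character of the summand $l'$ is $(a,\,l'+\rho')$, where $\rho'_j=(D-2)/2-j$ [14].

The $k$-th Lorentz Casimir operator $\widehat\sigma_k$ therefore has the eigenvalue

$$
\sigma_k\big((l'+\rho')^2\big)+a^2\,\sigma_{k-1}\big((l'+\rho')^2\big).
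$$

With $\widehat\sigma_0=1$, define

$$
\widehat U_k=\sum_{j=0}^k(-a^2)^j\,\widehat\sigma_{k-j}-\sigma_k(\mu^2).\tag{C.2}
$$

This operator has the leading symbol required by (10), and its eigenvalue is $\sigma_k((l'+\rho')^2)-\sigma_k(\mu^2)$. The equations $\widehat U_k\Phi=0$ thus select the single summand with $l'+\rho'=\mu$, if there is one.

As a representation of the little group $Spin(2n)$, this summand is induced from the representation $l'$ of $Spin(2n-1)$. By Frobenius reciprocity and the branching rule, it contains exactly the $V_l$ that satisfy (19) and have $l_j\in\mathbb Z+q/2$, each of them once.
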